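\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\GG}{\mathcal G}

\begin{document}
\title[Sharp weighted bounds by telescoping]
{A telescoping proof of the sharp weighted bounds for
Littlewood-Paley operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerner's sharp $L^p(w)$ estimate,
$1<p<\infty$, for the intrinsic square function and the classical
Littlewood-Paley operators. Its main step consists of the
arithmetic-geometric mean inequality and a telescoping sum. We use no
unweighted bound for the square function, no stopping cubes or sparse
families, and no extrapolation theorem. The only result quoted is
Doob's maximal inequality.
\end{abstract}

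\maketitle

\section{Introduction}
Let $w$ be a weight on $\R^n$, that is, a locally integrable function
which is positive almost everywhere. For $1<p<\infty$ put
$\sigma=w^{-1/(p-1)}$ and
$$
\|w\|_{A_p}=\sup_Q\Big(\frac1{|Q|}\int_Qw\Big)
\Big(\frac1{|Q|}\int_Q\sigma\Big)^{p-1},
$$
where $Q$ runs over the cubes in $\R^n$. Lerner \cite{L1} conjectured
that Littlewood-Paley operators $S$ satisfy
\begin{equation}\label{lp}
\|S(f)\|_{L^p(w)}\le
c(S,n,p)\|w\|_{A_p}^{\max(\frac12,\frac1{p-1})}\|f\|_{L^p(w)}.
\end{equation}
The exponent cannot be lowered for any $p$ (see \cite{L1,L2,CMP}).
Cruz-Uribe, Martell and P\'erez \cite{CMP} obtained (\ref{lp}) for
the dyadic square function. Lerner \cite[Theorem 1.1]{L4} then
proved the following result; the operators in it are defined in
Section 2.

\begin{theorem}\label{LP}
Let $1<p<\infty$, $0<\alpha\le1$ and $\|w\|_{A_p}<\infty$. Then
{\rm(\ref{lp})} holds for all $f\in L^p(w)$ when the operator is
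Wilson's intrinsic square function $G_\alpha$, the Lusin area
integral, the Littlewood-Paley $g$-function, or one of the continuous
square functions $S_\psi$, $g_\psi$.
\end{theorem}

The proof in \cite{L4} rests on Wilson's weak type $(1,1)$ and change
of aperture theorems for $G_\alpha$ \cite{W}, on the local mean
oscillation decomposition, and on sharp extrapolation \cite{DGPP}.
The shortest later route known to us is sparse domination; see
Zorin-Kranich \cite{Z}, and \cite{LLO} for a general form of the
method. It has four stages: an $L^2$ bound by almost orthogonality, a
weak type bound by the Calder\'on-Zygmund decomposition, a recursive
selection of sparse cubes, and a weighted estimate for the resulting
sparse operator. Di Plinio's recent refinement \cite{DP} has the same
outline. Brocchi \cite{Br} uses Haar expansions in random grids and
stopping cubes, followed by extrapolation. For continuous martingales,
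Ba\~nuelos and Os\c{e}kowski \cite{BO} construct a piecewise defined
Bellman function of four variables for $p=3$, and extrapolate.

In this paper the first three of these stages are replaced by one
short computation. Let $f_k=E_kf$ be the average of $f$ over the
dyadic cubes of side $2^{-k}$. We show that for $f,h\ge0$ and
$j\ge1$,
\begin{equation}\label{intro}
\int\sum_k\big(E_k|f_{k+j}-f_k|\big)^2h\,dx\le
16j\int\sup_kf_k^2h_k\,dx.
\end{equation}
The idea is to take the fourth root $u_k=(f_k^2h_k)^{1/4}$ of the
quantity on the right. This is a supermartingale, its decrements
control the terms on the left, and the decrements telescope.
Expanding a H\"older continuous kernel in martingale differences
reduces Theorem \ref{LP} to the square functions on the left of
(\ref{intro}). The right-hand side is estimated directly from the
definition of $\|w\|_{A_p}$.

The right-hand side of (\ref{intro}) is comparable to a sparse form
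(cf.\ \cite[Section 4]{LM}), so inequalities of this kind are
familiar: quadratic sparse bounds appear in \cite{Br}, and Lacey and
Mena \cite{LM} treat almost the same dyadic square functions by weak
type estimates and stopping cubes. What we have not seen elsewhere is
the direct proof of (\ref{intro}). Its ingredients do have
precedents. The concavity of a product of small powers was applied to
the averages of $w$ and $w^{-1}$ by Beznosova \cite{Be} and by
Nazarov and Volberg \cite{NV}; we apply it to $f$ and $h$. Treil
\cite{T} bounded mean oscillations across several generations by the
decrement of a Bellman function. Our summation is a variant of the
Garsia-Neveu estimate for supermartingales \cite{G}. The remaining
steps are adaptations of known arguments. They are credited where
they occur, and all of them are proved in full.

Sections 2 and 3 contain the definitions and two elementary lemmas.
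Inequality (\ref{intro}) is proved in Section 4, and Theorem \ref{LP}
in Section 5.

\section{Littlewood-Paley operators}
Fix $0<\alpha\le1$ and an aperture $\beta>0$. Write
$\varphi_t(x)=t^{-n}\varphi(x/t)$. Let $\mathcal C_\alpha$ consist of
the functions $\varphi$ which are supported in the closed unit ball,
have integral zero, and satisfy
$|\varphi(x)-\varphi(x')|\le|x-x'|^\alpha$ for all $x,x'$. Set
$$
A_\alpha(f)(y,t)=\sup_{\varphi\in\mathcal C_\alpha}|f*\varphi_t(y)|.
$$
A function $F$ on $\R^n\times(0,\infty)$ has the conical and vertical
square functions
$$
\Big(\int_0^\infty\!\!\int_{|y-x|<\beta t}|F(y,t)|^2
\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad
\Big(\int_0^\infty|F(x,t)|^2\frac{dt}t\Big)^{1/2}.
$$
For $F=A_\alpha(f)$ the first of these is $G_\alpha(f)$. For
$F=f*\psi_t$, where $\psi$ is smooth, supported in the unit ball and
of integral zero, they are $S_\psi(f)$ and $g_\psi(f)$. For
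$F=t\nabla_{y,t}(f*P_t)$, where $P(x)=c_n(1+|x|^2)^{-(n+1)/2}$ is the
Poisson kernel, they are the Lusin area integral and the
$g$-function.

All of them are defined as soon as
\begin{equation}\label{growth}
\int|f(x)|(1+|x|)^{-n-1}dx<\infty.
\end{equation}
This holds in the setting of Theorem \ref{LP}. Indeed, by H\"older's
inequality,
$$
\frac1{|Q|}\int_Q|f|\le
\|w\|_{A_p}^{1/p}\Big(\int_Qw\Big)^{-1/p}\|f\|_{L^p(w)},
$$
so the averages of $|f|$ over $[-2^m,2^m]^n$, $m\ge0$, are bounded.

We treat the five operators together by means of
$$
B(f)(x,t)=\sup_{|z|<\beta}A_\alpha(f)(x+tz,t),\quad
\GG(f)(x)=\Big(\int_0^\infty B(f)(x,t)^2\frac{dt}t\Big)^{1/2}.
$$
As a supremum of continuous functions, $B(f)$ is measurable. The next
lemma is a version of Wilson's pointwise comparison \cite{W}. Here
and below, $c$ denotes constants depending only on
$n,\alpha,\beta,\psi$ and $p$.

\begin{lemma}\label{major}
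If $f$ satisfies {\rm(\ref{growth})}, then each of the five square
functions of $f$ is pointwise at most $c\,\GG(f)$.
\end{lemma}

\begin{proof}
For $G_\alpha$, $S_\psi$ and $g_\psi$ this is immediate, since $\psi$
is a multiple of a function in $\mathcal C_\alpha$.

The components of $t\nabla(f*P_t)$ are $f*\Psi_t$, where
$\Psi=\partial_iP$ or $\Psi=-\operatorname{div}(xP)$. In each case
$\int\Psi=0$ and
$$
|\Psi(x)|+(1+|x|)|\nabla\Psi(x)|\le c(1+|x|)^{-n-1}.
$$
Take a smooth $\eta$ with
$\chi_{\{|x|\le1/2\}}\le\eta\le\chi_{\{|x|\le1\}}$. Let
$\Psi^{(-1)}=0$ and
$$
\Psi^{(m)}(x)=(\Psi(x)-a_m)\eta(2^{-m}x)\qquad(m\ge0),
$$
with the constant $a_m$ chosen so that $\int\Psi^{(m)}=0$. Since
$\int\Psi=0$,
$$
|a_m|\le c2^{-mn}\int_{|x|>2^{m-1}}|\Psi|\le c2^{-m(n+1)}.
$$
Thus $\Psi^{(m)}\to\Psi$ pointwise, and
$|\Psi^{(m)}(x)|\le c(1+|x|)^{-n-1}$.

The difference $\Psi^{(m)}-\Psi^{(m-1)}$ has integral zero and is
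supported in $\{|x|\le2^m\}$. Its gradient is at most $c2^{-m(n+2)}$,
because for $m\ge1$ the terms containing $\Psi$ cancel on
$\{|x|\le2^{m-2}\}$. Hence it equals $c2^{-m}\varphi_{2^m}$ for some
$\varphi\in\mathcal C_\alpha$ depending on $m$. By dominated
convergence,
$$
\sup_{|y-x|<\beta t}|f*\Psi_t(y)|\le
c\sum_{m\ge0}2^{-m}B(f)(x,2^mt).
$$
Each $B(f)(x,2^mt)$ has norm $\GG(f)(x)$ in $L^2(dt/t)$, and
Minkowski's inequality finishes the proof.
\end{proof}

\section{Dyadic cubes}
We use the standard one-third shifts of the dyadic grid. For
$\tau\in\{-\frac13,\frac13\}^n$ and $k\in\Z$ let
$$
\D_k^\tau=\big\{2^{-k}\big([0,1)^n+m+(-1)^k\tau\big):m\in\Z^n\big\}.
$$
This is a partition of $\R^n$, and $\D_{k+1}^\tau$ refines
$\D_k^\tau$ because $3\tau\in\Z^n$. As $k\to-\infty$, the cubes of
$\D_k^\tau$ containing the origin eventually contain any given
bounded set.

\begin{lemma}\label{third}
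A ball of diameter less than $2^{-k}/3$ lies in a cube of
$\D_k^\tau$ for some $\tau$.
\end{lemma}

\begin{proof}
The two sets $2^{-k}(\Z\pm\frac13)$ are at distance $2^{-k}/3$ from
each other. The projection of the ball on the $i$th axis therefore
misses one of them, and we choose $\tau_i$ accordingly.
\end{proof}

When $\tau$ is fixed we omit it from the notation. For a locally
integrable $f$, let $f_k=E_kf$ be the function equal to
$\frac1{|Q|}\int_Qf$ on each $Q\in\D_k$. (The subscript $t$ is still
reserved for dilations.) For a weight $\nu$ set
$$
M_\nu f=\sup_{k\in\Z}\frac{E_k(|f|\nu)}{E_k\nu},
$$
and write $M$ if $\nu=1$. Doob's maximal inequality, applied to the
measure $\nu\,dx$, states that
\begin{equation}\label{doob}
\|M_\nu f\|_{L^q(\nu)}\le q'\|f\|_{L^q(\nu)}
\qquad\Big(1<q<\infty,\ q'=\frac q{q-1}\Big).
\end{equation}

\section{Mean oscillations}
For $k\in\Z$ and $j\ge1$ define
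$$
\omega_{k,j}(f)=E_k|f_{k+j}-f_k|,\qquad
\Omega_j(f)=\Big(\sum_{k\in\Z}\omega_{k,j}(f)^2\Big)^{1/2}.
$$
On a cube of $\D_k$, the value of $\omega_{k,j}(f)$ is the mean
oscillation of $f_{k+j}$ over that cube. The following theorem is the
main step of the proof.

\begin{theorem}\label{key}
For all locally integrable $f,h\ge0$ and all $j\ge1$,
$$
\int\Omega_j(f)^2h\,dx\le16j\int\sup_kf_k^2h_k\,dx.
$$
\end{theorem}

\begin{proof}
Put
$$
u_k=(f_k^2h_k)^{1/4},\qquad U_k=\sup_{i\le k}u_i,\qquad
U=\sup_iu_i.
$$
We may assume that $\int U^4<\infty$. We first show that
\begin{equation}\label{step}
\omega_{k,j}(f)^2h_k\le16\,U_k^3\,(u_k-E_ku_{k+j}).
\end{equation}

Fix $Q\in\D_k$. If $u_k=0$ on $Q$, then $f$ or $h$ vanishes a.e.\ on
$Q$, and both sides are zero there. Otherwise let $X=f_{k+j}/f_k$ and
$Y=h_{k+j}/h_k$ on $Q$, so that $E_kX=E_kY=1$. The
arithmetic-geometric mean inequality for $X,Y,\sqrt X,\sqrt X$ gives
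$$
4\frac{u_{k+j}}{u_k}=4(X^2Y)^{1/4}\le X+Y+2\sqrt X
=2X+Y+1-(\sqrt X-1)^2.
$$
Averaging over $Q$, we get
$E_k[(\sqrt X-1)^2]\le4(1-E_ku_{k+j}/u_k)$. Also
$E_k[(\sqrt X+1)^2]\le E_k[2X+2]=4$. By the Cauchy-Schwarz
inequality, as in the classical comparison of the total variation and
Hellinger distances,
$$
(E_k|X-1|)^2\le E_k[(\sqrt X-1)^2]\,E_k[(\sqrt X+1)^2]
\le16\Big(1-\frac{E_ku_{k+j}}{u_k}\Big).
$$
In particular $u_k-E_ku_{k+j}\ge0$. Multiplying by
$u_k^4=f_k^2h_k$ and using $u_k\le U_k$, we obtain (\ref{step}).

Now let $b_k=U_k^3(U-u_k)$. Then $0\le b_k\le U^4$, and since
$U_k\le U_{k+j}$,
$$
U_k^3(u_k-u_{k+j})=U_k^3(U-u_{k+j})-b_k\le b_{k+j}-b_k
\quad\text{a.e.}
$$
The functions $\omega_{k,j}(f)$ and $U_k$ are constant on the cubes
of $\D_k$. Hence, integrating (\ref{step}),
$$
\int\omega_{k,j}(f)^2h\le16\int U_k^3(u_k-u_{k+j})
\le16\int(b_{k+j}-b_k).
$$
Finally,
$\sum_{|k|\le K}(b_{k+j}-b_k)\le b_{K+1}+\dots+b_{K+j}\le jU^4$.
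Letting $K\to\infty$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{LP}}
\subsection{A pointwise estimate of $\GG$}
In this subsection a superscript $\tau$ indicates the grid.

\begin{lemma}\label{point}
For every locally integrable $f$ and every $x\in\R^n$,
$$
\GG(f)(x)\le c\sum_\tau\sum_{j\ge1}2^{-j\alpha}\Omega_j^\tau(f)(x).
$$
\end{lemma}

\begin{proof}
Let $I_k=\{t:2^{-k-1}\le6(1+\beta)t<2^{-k}\}$, and fix $t\in I_k$.
By Lemma \ref{third}, the ball with center $x$ and radius
$(1+\beta)t$ lies in a cube $Q\in\D_k^\tau$ for some $\tau$. We take
averages in this grid.

Let $|y-x|<\beta t$, $\varphi\in\mathcal C_\alpha$ and
$\Phi(z)=\varphi_t(y-z)$. Then $\Phi$ is supported in $Q$ and has
integral zero, so $E_k\Phi=0$. By the H\"older condition, for
$j\ge0$,
$$
|E_{k+j}\Phi-\Phi|\le t^{-n-\alpha}(\sqrt n\,2^{-k-j})^\alpha\chi_Q
\le c2^{-j\alpha}\frac{\chi_Q}{|Q|}.
$$
Thus $\Phi=\sum_{j\ge1}d_j$ uniformly, where
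$d_j=E_{k+j}\Phi-E_{k+j-1}\Phi$ satisfies
$|d_j|\le c2^{-j\alpha}\chi_Q/|Q|$. Since $d_j$ is constant on the
cubes of $\D^\tau_{k+j}$ and $\int_Qd_j=0$,
$$
\Big|\int fd_j\Big|=\Big|\int_Q(f_{k+j}-f_k)d_j\Big|
\le c2^{-j\alpha}\omega_{k,j}^\tau(f)(x).
$$
Summing in $j$ bounds $f*\varphi_t(y)=\int f\Phi$. The supremum over
$y$ and $\varphi$ then gives
$$
B(f)(x,t)\le c\sum_\tau\sum_{j\ge1}2^{-j\alpha}
\omega_{k,j}^\tau(f)(x)\qquad(t\in I_k).
$$
The intervals $I_k$ partition $(0,\infty)$, and
$\int_{I_k}dt/t=\log2$. It remains to apply Minkowski's inequality in
$\ell^2(\Z)$.
\end{proof}

\subsection{An auxiliary operator}
Fix a grid, $1<p<\infty$, and a weight $w$ with
$\|w\|_{A_p}<\infty$. From now on $\|\cdot\|$ is the norm of
$L^p(w)$. Set
$$
Nf=\sigma M_\sigma(f/\sigma).
$$
The last inequality of the next lemma is Buckley's \cite{Bu}, and the
argument is taken from Lerner \cite{L3}.

\begin{lemma}\label{aux}
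Let $0\le f\in L^p(w)$. Then $\|Nf\|\le p'\|f\|$,
\begin{equation}\label{ap}
f_k^{p-1}w_k\le\|w\|_{A_p}(Nf)^{p-1}w\quad\text{a.e.}\qquad(k\in\Z),
\end{equation}
and $\|Mf\|^{p-1}\le c\|w\|_{A_p}\|f\|^{p-1}$.
\end{lemma}

\begin{proof}
Since $w=\sigma^{1-p}$, the first claim is (\ref{doob}) with
$\nu=\sigma$ and $q=p$. Inequality (\ref{ap}) follows from
$f_k\le\sigma_kNf/\sigma$ and $\sigma_k^{p-1}w_k\le\|w\|_{A_p}$.
Applying $E_k$ to (\ref{ap}) and dividing by $w_k$, we find
$$
(Mf)^{p-1}\le\|w\|_{A_p}M_w\big((Nf)^{p-1}\big).
$$
Now take norms in $L^{p'}(w)$, and use (\ref{doob}) and the first
claim.
\end{proof}

\subsection{A weighted estimate of $\Omega_j$}
We apply Theorem \ref{key} with one choice of $h$ for $p\le3$ and
another for $p>3$. These choices are modeled on the proofs of the
extrapolation theorem \cite{DGPP,D}, but they require no iteration.

\begin{lemma}\label{weighted}
For all $f\in L^p(w)$ and $j\ge1$,
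$$
\|\Omega_j(f)\|\le
c\,\big(j\|w\|_{A_p}\big)^{\max(\frac12,\frac1{p-1})}\|f\|.
$$
\end{lemma}

\begin{proof}
As $\Omega_j$ is sublinear, we may assume that $f\ge0$ and
$\|f\|=1$. Let $\rho\ge0$ be any function with $\|\rho\|=1$.

\smallskip
\emph{The case $1<p\le3$.} Take $h=(Mf)^{p-3}\rho w$. The function
$Mf$ is finite a.e.\ by Lemma \ref{aux}. It has a positive lower
bound on each bounded set, since such a set lies in a cube of the
grid on which $f$ has positive integral. Hence $h$ is locally
integrable.

From $f_k\le Mf$ we get $f_k^2h\le f_k^{p-1}\rho w$. Applying $E_k$
and then (\ref{ap}),
$$
f_k^2h_k\le f_k^{p-1}w_k\,M_w\rho
\le\|w\|_{A_p}(Nf)^{p-1}(M_w\rho)\,w.
$$
Considering separately the points where $\Omega_j(f)\le Mf$ and
where $\Omega_j(f)>Mf$, we see that
$$
\Omega_j(f)^{p-1}\le(Mf)^{p-1}+\Omega_j(f)^2(Mf)^{p-3}.
$$
Therefore, by Theorem \ref{key} and H\"older's inequality,
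$$
\int\Omega_j(f)^{p-1}\rho w\le
\|Mf\|^{p-1}+16j\|w\|_{A_p}\|Nf\|^{p-1}\|M_w\rho\|.
$$
The right-hand side is at most $cj\|w\|_{A_p}$ by Lemma \ref{aux} and
(\ref{doob}). The supremum of the left-hand side over $\rho$ is
$\|\Omega_j(f)\|^{p-1}$.

\smallskip
\emph{The case $p>3$.} Take $h=\rho^{p-2}w$, which is locally
integrable, and let $v=(M_w(\rho^{p-2}))^{1/(p-2)}$. By (\ref{doob})
with $q=p/(p-2)$, we have $\|v\|\le c$. The function
$(h_k/w_k)^{1/(p-2)}$ is at most $v$. Being constant on the cubes of
$\D_k$, it is also at most $v_k$. Thus $h_k\le w_kv_k^{p-3}v$, and
(\ref{ap}), used for $f$ and for $v$, yields
\begin{align*}
f_k^2h_k&\le(f_k^{p-1}w_k)^{\frac2{p-1}}
(v_k^{p-1}w_k)^{\frac{p-3}{p-1}}\,v\\
&\le\|w\|_{A_p}(Nf)^2(Nv)^{p-3}\,vw.
\end{align*}
By Theorem \ref{key}, H\"older's inequality and Lemma \ref{aux},
$$
\int\Omega_j(f)^2\rho^{p-2}w\le
16j\|w\|_{A_p}\|Nf\|^2\|Nv\|^{p-3}\|v\|\le cj\|w\|_{A_p}.
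$$
The supremum of the left-hand side over $\rho$ is
$\|\Omega_j(f)\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{LP}}
Let $\gamma=\max(\frac12,\frac1{p-1})$. By Lemma \ref{point}, and by
Lemma \ref{weighted} in each of the $2^n$ grids,
$$
\|\GG(f)\|\le c\sum_{j\ge1}2^{-j\alpha}j^\gamma
\|w\|_{A_p}^\gamma\|f\|\le c\|w\|_{A_p}^\gamma\|f\|.
$$
In view of Lemma \ref{major}, this gives (\ref{lp}) for all five
operators. \qed

\end{document}
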